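# Partitions in two rectangles: the conjectures of Bergeron, Troyka and Stanley–Zanello

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p_{k,j}(n)$ be the number of partitions of $n$ inside a $k\times j$ rectangle, and put
$$g_{k,j}(q)=\sum_n p_{k,j}(n)q^n=\binom{k+j}{k}_q .$$
This is the character of the plethysm $\mathrm{Sym}^k\mathrm{Sym}^j\mathbb C^2$.

Vessenes' generalised Foulkes conjecture [V] says that $\mathrm{Sym}^a\mathrm{Sym}^dV$ embeds in $\mathrm{Sym}^b\mathrm{Sym}^cV$ when $ad=bc$ and $a\le b,c$. It led Bergeron to conjecture that $g_{b,c}-g_{a,d}$ then has nonnegative coefficients (see [Z, AB]). Troyka conjectured the same under the weaker condition $ad\le bc$ (see [GGS, §3]). Zanello [Z] conjectured that Bergeron's polynomial is also unimodal, which is exactly Vessenes' conjecture for $V=\mathbb C^2$.

**Previous results.** The case $a\le3$ of the unimodality conjecture is due to Vessenes, Abdesselam–Chipalkatti and Zanello (see [GGS]). The strongest result is due to Raicu, Sam, Weyman and Yang [RSWY, Theorem 1.4]: the embedding exists for $V=\mathbb C^2$ whenever $a$ divides $b$ or $c$. Gangl, Gutiérrez and Szwej [GGS] deduced the conjectures of Bergeron and Troyka under divisibility conditions. Amdeberhan and Beck [AB] proved Bergeron's inequality at $q=1$, and in July 2026 described the conjecture as wide open.

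We prove the conjectures of Bergeron and Troyka in full.

**Theorem 1.** *Let $a,b,c,d$ be positive integers with $a\le b,c$ and $ad\le bc$. Then $p_{a,d}(n)\le p_{b,c}(n)$ for every $n$.*

We also prove two unimodality theorems.

**Theorem 2.** *Fix $1\le a<b$ with $b\ge5$, and let $c$ be sufficiently large. Let $d\ge0$ be such that $s=(bc-ad)/2$ is a nonnegative integer different from $1$. Then $g_{b,c}-q^sg_{a,d}$ is nonnegative and unimodal.*

The case $a=b-2$ is the conjecture of Stanley and Zanello [SZ, Conjecture 1.1(iv)]. They proved it for $b=5$. Koutschan, Uncu and Wong [KUW] treated further small cases, including $b=6$, by computer algebra. Theorem 2 settles it for every $b$.

**Theorem 3.** *For all but finitely many quadruples of positive integers with $ad=bc$ and $a\le b,c$, there is a $GL_2$-embedding $\mathrm{Sym}^a\mathrm{Sym}^d\mathbb C^2\hookrightarrow\mathrm{Sym}^b\mathrm{Sym}^c\mathbb C^2$. Equivalently, $g_{b,c}-g_{a,d}$ is nonnegative and unimodal.*

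Theorem 3 has no condition on divisibility or aspect ratio. It falls short of Zanello's full conjecture, because I do not show that the finite exceptional set is empty.

**Method.** Kahle and Michałek [KM] expand a plethysm over the cycle types of a symmetric group, so that its multiplicities become signed sums of shifted lattice point counts. They control the cancellation by regrouping these sums into genuine multiplicities, and they show that the identity permutation dominates.

Theorem 1 uses a new telescoping identity along a hyperbola. Theorems 2 and 3 use the cycle expansion directly. For Theorem 2 we make the dominance of the identity uniform up to the wall of the Weyl chamber. For Theorem 3 we let both exponents grow, and show that permutations with many fixed points dominate.

## 2. Characters

Put $[r]=(z^r-z^{-r})/(z-z^{-1})$ for $r\in\mathbb Z$. A *character* is a nonnegative integer combination of the irreducible $SL_2$-characters $[1],[2],\dots$. Products of characters are characters. Direct expansion gives
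$$[r+s]=z^s[r]+z^{-r}[s],\qquad [r+h][s]-[r][s+h]=[h][s-r].\tag{1}$$

For a Laurent polynomial $F$, let $\mu_y(F)$ be the coefficient of $z^y$ in $(z-z^{-1})F$. If $F$ is a character, then $\mu_y(F)$ is odd in $y$, and for $y\ge1$ it is the multiplicity of $[y]$. Hence, for a character $F$,
$$\mu_y(z^eF)\ge0\ \text{ if } e\le y,\qquad \mu_y(z^eF)\le0\ \text{ if } e\ge y.\tag{2}$$

Let
$$G(k,j)=z^{-kj}g_{k,j}(z^2)=\frac{[k+j]!}{[k]!\,[j]!},$$
with $G=0$ if an argument is negative. This is the character of both $\mathrm{Sym}^k\mathrm{Sym}^j\mathbb C^2$ and $\Lambda^k\mathrm{Sym}^{k+j-1}\mathbb C^2$. In particular $p_{k,j}$ is symmetric and unimodal. Put
$$m_{k,j}(n)=p_{k,j}(n)-p_{k,j}(n-1)=\mu_{kj-2n+1}(G(k,j)).$$

For $k,j\ge1$ and $C=[k+j-1]!/([k]![j]!)$ we have
$$G(k-1,j)=[k]C,\qquad G(k,j-1)=[j]C,\qquad G(k,j)=[k+j]C.\tag{3}$$
Together with (1), this gives Pascal's rule, which also holds for $k=0$:
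$$G(k,j)=z^kG(k,j-1)+z^{-j}G(k-1,j).\tag{4}$$

For $1\le k\le j$ put $K(k,j)=[j-k]C$. By (1) and (3),
$$K(k,j)=z^{\pm k}G(k,j-1)-z^{\pm j}G(k-1,j)=G(k,j-2)-G(k-2,j).\tag{5}$$
The last equality uses $[j][j-1]-[k][k-1]=[j-k][j+k-1]$.

The next fact is due to Reiner and Stanton [RS].

**Lemma 4.** *If $j-k\ge0$ is even, then $K(k,j)$ is a character.*

*Proof.* If $j=k$, then $K=0$. Otherwise $U=\mathrm{Sym}^{k+j-3}\mathbb C^2$ has even dimension at least $2k$ and carries an invariant symplectic form. Wedging with this form embeds $\Lambda^{k-2}U$ in $\Lambda^kU$. By (5), the cokernel has character $K(k,j)$. ∎

## 3. Proof of Theorem 1

For a fixed integer $y\ge1$, write $A\succeq B$ if $\mu_y(A-B)\ge0$.

When $j-k$ is odd, $K(k,j)$ need not be a character. The next lemma passes the defect on to the following step of the telescoping sum.

**Lemma 5.** *Let $1\le u<k<j$ with $j-k$ odd, and let $y\ge k$. Put $u'=u-(j-k-1)$.*

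*(i) If $y\le j$, then $[u]K(k,j)\succeq0$.*

*(ii) If $y\ge j$, then for each $\varepsilon=\pm1$,*
$$[u]K(k,j)+z^{\varepsilon(u-1)}G(k-2,j)\ \succeq\ z^{-\varepsilon(u'-1)}G(k-1,j-1)\ \succeq\ 0 .$$

*Proof.* For (i), apply (2) to $z^k[u]G(k,j-1)-z^j[u]G(k-1,j)$.

For (ii), put $H=G(k-1,j-1)$. By (5),
$$z^{-k}K(k,j-1)=G(k,j-2)-z^{j-k-1}H,$$
$$z^{j-1}K(k-1,j)=z^{j-k}H-z^{-1}G(k-2,j).$$
Multiply these by $[u]$ and $[u-1]$ respectively and add. Since $[u]-z^{\pm1}[u-1]=z^{\mp(u-1)}$, we obtain
$$[u]K(k,j)+z^{u-1}G(k-2,j)-z^{1-u'}H=z^{-k}[u]K(k,j-1)+z^{j-1}[u-1]K(k-1,j).$$
By Lemma 4 and (2), the right side is $\succeq0$, and it remains so after the substitution $z\mapsto z^{-1}$. This proves the first inequality for both signs. The second follows from (2), because $|u'-1|=|u-(j-k)|<j\le y$. ∎

### A telescoping sum

We may assume $b\le c$. If $a=b$, then $d\le c$ and the theorem is trivial. So let $a<b\le c$.

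Put $T_0=bc+b+c$ and
$$T=\begin{cases}(a+1)d&\text{if }\lfloor T_0/(a+1)\rfloor=d,\\ T_0&\text{otherwise.}\end{cases}$$
Then $t=T-bc$ satisfies $c\le t\le b+c$. Define
$$\Phi(k,j)=[T-kj]\,G(k,j).$$
By (1) and (3), for $k\ge2$ we have
$$\Phi(k-1,j)-\Phi(k-1,j-1)=[T-kj]\,G(k-2,j)\qquad(j\ge1),\tag{6}$$
$$\Phi(k,j-1)-\Phi(k-1,j)=[T-kj]\,K(k,j)\qquad(j\ge k).\tag{7}$$

**Proposition 6.** *For every $y\ge T-ad$ we have $\Phi(b,c)\succeq\Phi(a,d)$.*

*Proof.* Note that $y\ge t\ge b$. For $a<k\le b+1$ write
$$T=kj_k+u_k,\qquad 0\le u_k<k.$$
Then $j_{b+1}=c$. For $k\le b$ we have $j_k\ge c+1>k$, and hence $j_{k+1}\le j_k-1$. If equality holds here, then
$$u_{k+1}=u_k-(j_k-k-1).\tag{8}$$

Put $l_{a+1}=d$, and $l_k=j_{k-1}-1$ for $k>a+1$. Define
$$R_k=\Phi(k-1,j_k)-\Phi(k-1,l_k),\qquad D_k=[u_k]K(k,j_k).$$
By (7),
$$\Phi(b,c)-\Phi(a,d)=\sum_{k=a+1}^{b+1}R_k+\sum_{k=a+1}^{b}D_k.\tag{9}$$

*Step 1: the terms $R_k$.* The difference (6) is a character for $j\le j_k$, and minus a character for $j>j_k$. So each $R_k$ is a sum of characters. We claim that moreover
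$$R_k\succeq z^{u_k-1}G(k-2,j_k)\qquad\text{if } l_k\ne j_k\text{ and }u_k\ge1.\tag{10}$$

Write $j=j_k$ and $u=u_k$. If $l_k<j$, then one summand of $R_k$ is $[u]G(k-2,j)$. In this case (10) follows from (2) and $[u]=z^{u-1}+z^{-1}[u-1]$.

If $l_k>j$, then one summand is $[v]G(k-2,j+1)$, where $v=k-u\ge1$. By (4), this summand equals
$$z^{u-1}G(k-2,j)+z[v-1]G(k-2,j+1)+z^{-j-v}G(k-3,j+1).$$
Again (10) follows from (2).

*Step 2: runs.* Call $k\in\{a+1,\dots,b\}$ *bad* if $j_k-k$ is odd, $u_k\ge1$ and $j_k\le y$. If $k$ is not bad, then $D_k\succeq0$: either $u_k=0$, or Lemma 4 or Lemma 5(i) applies.

Split the bad indices into *runs*. A run is a maximal interval of bad indices along which $j_k$ drops by exactly $1$ at each step.

We claim that the first index $k$ of a run satisfies $l_k\ne j_k$. Suppose that $l_k=j_k$. If $k=a+1$, the choice of $T$ forces $u_k=0$, a contradiction.

If $k>a+1$, then $j_{k-1}=j_k+1$. So $j_{k-1}-(k-1)$ is odd, and (8) gives
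$$u_{k-1}\ge u_k\ge1,\qquad j_{k-1}=k+u_{k-1}-u_k<2k\le b+c .$$
If $T=T_0$, then $y\ge b+c>j_{k-1}$. If $T=(a+1)d$, then $y\ge d=j_{a+1}\ge j_{k-1}$. In both cases $k-1$ is bad and belongs to the same run, a contradiction.

*Step 3: summing over a run.* Let $k,\dots,k'$ be a run. By Step 2, (10) applies to $R_k$. Now apply Lemma 5(ii) successively to $D_k,\dots,D_{k'}$, with $\varepsilon=1,-1,1,\dots$. By (8), the term produced by each application is exactly the term required by the next. Thus
$$R_k+D_k+\dots+D_{k'}\succeq0.$$
Different runs use different terms $R_k$, and all remaining terms of (9) are $\succeq0$. ∎

### Removing the factor $[t]$

By the definition of $\Phi$,
$$\mu_{T-2n}(\Phi(k,j))=p_{k,j}(n)-p_{k,j}\big(n-(T-kj)\big).$$
Let $n\le ad/2$. Proposition 6 with $y=T-2n$ gives
$$p_{b,c}(n)-p_{b,c}(n-t)\ \ge\ p_{a,d}(n)-p_{a,d}\big(n-(T-ad)\big)\ \ge\ p_{a,d}(n)-p_{a,d}(n-t).$$
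The second inequality holds because $T-ad\ge t$ and $p_{a,d}$ is nondecreasing up to $ad/2$. Summing over $n,n-t,n-2t,\dots$, a device used by Andrews [A], gives $p_{b,c}(n)\ge p_{a,d}(n)$.

For $ad/2<n\le ad$, symmetry and unimodality give
$$p_{a,d}(n)=p_{a,d}(ad-n)\le p_{b,c}(ad-n)\le p_{b,c}(n),$$
since $ad-n\le n\le bc-(ad-n)$. For $n>ad$ there is nothing to prove. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Put $S_j(q)=1+q+\dots+q^j$. The cycle expansion used in [KM] reads
$$g_{k,j}(q)=\frac1{k!}\sum_{\pi\in\mathfrak S_k}\ \prod_{\text{cycles }\gamma\text{ of }\pi}S_j(q^{|\gamma|}).\tag{11}$$

**Lemma 7.** *Fix $k\ge3$ and let $J=j+1\ge2$. Uniformly in $y\ge1$,*
$$\mu_y(G(k,j))=\frac{\mu_y([J]^k)}{k!}+O\big(yJ^{\max(k-4,\,k/2-1)}\log J\big),\qquad \mu_y([J]^k)=O(yJ^{k-3}\log J).$$

*Proof.* If $F(z)=F(z^{-1})$, then
$$|\mu_y(F)|=\Big|\frac1\pi\int_{-\pi}^{\pi}F(e^{i\phi})\sin\phi\,\sin y\phi\,d\phi\Big|\le\frac y\pi\int_{-\pi}^{\pi}|F(e^{i\phi})|\sin^2\phi\,d\phi .$$
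Apply this to the centred form of a term of (11) with $\ell$ cycles and $f$ fixed points. It is a product of $\ell$ factors $\sin(Jr\phi)/\sin(r\phi)$.

Use $\sin^2\phi$ to absorb $\min(f,2)$ factors with $r=1$. At least one factor remains, and its absolute value has integral $O(\log J)$. Bound each of the others by $J$. The result is $O(yJ^{\ell-\min(f,2)-1}\log J)$.

For the identity the exponent is $k-3$. For any other permutation it is at most $k-4$ if $f\ge2$, and at most $k/2-1$ if $f\le1$. ∎

**Lemma 8.** *Fix $k\ge2$ and $0<\epsilon\le\frac12$. There is $\gamma>0$ such that, for large $J$, we have $\mu_y([J]^k)\ge\gamma yJ^{k-3}$ whenever $1\le y\le(k-\epsilon)J$ and $y\equiv k(J-1)+1\pmod 2$.*

*Proof.* For $k=2$ the multiplicity is $1$. For $k\ge3$, the Clebsch–Gordan rule gives
$$\mu_y([J]^k)=\sum_w\mu_w([J]^{k-1}),\qquad w=|y-J|+1,\ |y-J|+3,\ \dots,\ y+J-1 .$$
The number of these $w$ in $[J/2,(k-1-\epsilon/2)J]$ is at least a constant times $y$. Indeed, if $y\le J$, take those within $J/2$ of $J$. If $y>J$, take those in the interval of length $\epsilon J/2$ starting at $\max(y-J,J/2)$. By induction, each contributes at least a constant times $J^{k-3}$. ∎

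*Proof of Theorem 2.* It suffices to show $m_{b,c}(n)\ge m_{a,d}(n-s)$ for $0\le n\le bc/2$.

First let $n\le c$. Let $r_k(n)$ count the partitions of $n$ into parts from $\{2,\dots,k\}$. The product formula for $g_{k,j}$ shows that $m_{k,j}(n)=r_k(n)$ for $n\le j$. For $\nu\le ad/2$ and $l\ge d$, Pascal's rule gives
$$m_{a,l+1}(\nu)-m_{a,l}(\nu)=m_{a-1,l+1}(\nu-l-1)\ge0.$$
Therefore
$$m_{a,d}(n-s)\le r_a(n-s)\le r_b(n)=m_{b,c}(n).$$
For the middle inequality, adjoin a fixed partition of $s$ into twos and threes.

Now let $n>c$, so that $1\le y=bc-2n+1\le(b-2)c$. Since $b\ge5$, Lemmas 7 and 8 give $\mu_y(G(b,c))\ge\gamma' yc^{b-3}$ for some $\gamma'>0$ and all large $c$.

If $a\le2$ or $d=0$, then $\mu_y(G(a,d))\le1$. Otherwise Lemma 7 and $d\le bc$ give $\mu_y(G(a,d))=O(yc^{b-4}\log c)$. The required inequality follows for large $c$. ∎

## 5. A uniform Fourier estimate

We use exponential tilting, as Melczer, Panova and Pemantle [MPP] do for rectangles of bounded aspect ratio. The expansion (11) lets us treat all aspect ratios at once.

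Let $0\le\theta\le1$, $x=e^{-\theta}$ and $q=xe^{i\phi}$ with $|\phi|\le\pi$. We read $1/0$ as $\infty$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors, and $\eta$ denotes a positive constant that may decrease from line to line. For $r\ge1$,
$$e^{-1}\min(r,1/\theta)\le S_r(x)\le2\min(r,1/\theta).\tag{12}$$

**Lemma 9.** *Let $k\le j$, $L=\min(k,1/\theta)$ and $W=\min(j,1/\theta)$. Let $X$ take the value $n$ with probability $p_{k,j}(n)x^n/g_{k,j}(x)$, and let $\sigma^2$ be its variance. For large $L$, with absolute constants, $\sigma\asymp W\sqrt L$ and*
$$\frac{|g_{k,j}(q)|}{g_{k,j}(x)}\lesssim(1+\sigma|\phi|)^{-4}\exp\big(-\eta\min(L,\sigma^2\phi^2)\big).\tag{13}$$
*Moreover, $(X-\mathbb EX)/\sigma$ tends to the standard normal law whenever $L\to\infty$.*

*Proof.* Choose $\pi\in\mathfrak S_k$ with probability proportional to its term in (11) at $x$. Put $P=S_j(x)$ and $\rho=|S_j(q)|/P$. The left side of (13) is at most $\mathbb E\rho^{\,\mathrm{fix}(\pi)}$.

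*Bounding $\rho$.* From $|S_j(q)|\le2/|1-q|$ and (12), we get $\rho\le C_0/(W|\phi|)$ for an absolute $C_0\ge1$. If $W|\phi|\le2C_0$, then
$$1-\rho^2=P^{-2}\sum_{0\le h,h'\le j}x^{h+h'}\big(1-\cos((h-h')\phi)\big)\gtrsim W^2\phi^2,$$
as one sees by keeping only the terms with $h,h'\le W/C_0$. Together these bounds give $\rho\le(1+W^2\phi^2)^{-\eta}$.

*Fixed points.* Let $\omega_f$ be the probability that $\pi$ has $f$ fixed points. Detaching a non-fixed element from its cycle multiplies the weight by at least $P$, because $S_j(x^r)$ is nonincreasing in $r$. The operation creates one or two fixed points. Counting the ways to reverse it gives
$$(k-f)P\,\omega_f\le(f+1)(k-f-1)\,\omega_{f+1}+(f+1)(f+2)\,\omega_{f+2}.$$
For $f+1\le L/12$, this and (12) imply
$$\omega_f\le\frac{L}{2W}\max(\omega_{f+1},\omega_{f+2}).$$
Iterating, $\omega_f\le(L/2W)^{L/48-1}$ for $f\le L/24$. Since $L\le W$, we conclude that
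$$\frac{|g_{k,j}(q)|}{g_{k,j}(x)}\le(1+W^2\phi^2)^{-\eta L}+(L/2W)^{\eta L}.\tag{14}$$

*Cumulants.* Up to an additive constant,
$$\log g_{k,j}(e^{-\theta})=\sum_{r=1}^k\big(\lambda((j+r)\theta)-\lambda(r\theta)\big),$$
where $\lambda(v)$ may be taken to be either $\log((1-e^{-v})/v)$ or $\log(1-e^{-v})$.

If $\theta\le1/j$, use the first choice, whose derivatives are bounded on $[0,2]$. If $\theta>1/j$, use the second, for which $v^s\lambda^{(s)}(v)=O_s(e^{-v/2})$ when $s\ge1$. In both cases the $s$-th cumulant of $X$ is $O_s(LW^s)$.

At $\phi=A/(W\sqrt L)$, with $A$ a large constant, the right side of (14) is at most $1/2$. The left side is at least $1-\sigma^2\phi^2/2$. Hence $\sigma\asymp W\sqrt L$. The normalised cumulants of order $s\ge3$ therefore tend to $0$, which proves the normal limit.

*Proof of (13).* Split the first term of (14) into two equal factors. One is $\lesssim(1+\sigma|\phi|)^{-4}$ by Bernoulli's inequality, and the other gives the exponential in (13). The second term of (14) is at most
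$$2^{-\eta L}(L/W)^4\lesssim L^6\,2^{-\eta L}(1+\sigma|\phi|)^{-4}.\qquad∎$$

## 6. Proof of Theorem 3

Suppose that there are infinitely many exceptions. We may assume $a<b\le c<d$.

If $b\le4$, then $a\le3$ divides $b$ or $c$, and the theorem of [RSWY] quoted in Section 1 applies. By Theorem 2, each fixed $b\ge5$ gives finitely many exceptions. So there is a sequence of exceptions with $b\to\infty$, and integers $n\le N/2$, where $N=ad=bc$, such that
$$m_{b,c}(n)<m_{a,d}(n).\tag{15}$$
We pass to subsequences freely.

As in Section 4, (15) forces $n>c$. The identity $(b-a)(c-a)=a(a+d-b-c)$ shows that $a+d>b+c$ and $(c-a)^2\ge a$. Since $c\to\infty$, it follows that $n-a>c-a\to\infty$.

Write $g_1=g_{b,c}$, $g_0=g_{a,d}$, $D=g_1-g_0$ and $y=N-2n+1$. Let $X,L,W,\sigma$ be the quantities of Lemma 9 for $g_1$, and let $L_0,W_0,\sigma_0$ be those for $g_0$.

### 6.1 Extracting coefficients

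*Central case: $y=O(c\sqrt b)$.* Put $\theta=0$, $n_0=N/2$ and $B=y/\sigma^3$.

*Noncentral case: $y/(c\sqrt b)\to\infty$.* Choose $\theta>0$ with $\mathbb EX=n-a$. Put $n_0=n$ and $B=\theta x^{-n}/\sigma$. Since
$$n-a=\mathbb EX\le\sum_{r\ge1}\frac r{e^{r\theta}-1}\le\frac{\pi^2}{6\theta^2},$$
we have $\theta\to0$.

In this case we also have $\theta\sigma\to\infty$. If $\theta>1/c$, then $\theta\sigma\asymp\sqrt L$. If $\theta\le1/c$, the variance is $O(bc^2)$ at every tilt in $[0,\theta]$. Then $y/2\le N/2-\mathbb EX\lesssim\theta bc^2$, so $\theta\sigma\gtrsim y/(c\sqrt b)$.

In both cases $L\to\infty$. For $F\in\{g_0,g_1,D\}$ put
$$\psi_F(\phi)=e^{-in_0\phi}F(q)/F(x),\qquad m_F=[q^n]\,(1-q)F(q).$$
Here $D(x)>0$ by (18) below. Fourier inversion gives, in the central and noncentral cases respectively,
$$m_F=\frac{F(1)}\pi\int_{-\pi}^\pi\sin\frac\phi2\,\sin\frac{y\phi}2\,\psi_F\,d\phi,\qquad m_F=\frac{x^{-n}F(x)}{2\pi}\int_{-\pi}^\pi(1-q)\,\psi_F\,d\phi .$$
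We use two consequences.

**(E1)** If $|\psi_F|\lesssim(1+\sigma|\phi|)^{-4}$ and $\psi_F(\xi/\sigma)\to e^{-\xi^2/2}$ for each real $\xi$, then $m_F\gtrsim BF(x)>0$ eventually.

Indeed, substitute $\phi=\xi/\sigma$ and use dominated convergence. In the noncentral case, $m_F/(BF(x))\to(2\pi)^{-1/2}$. In the central case we may assume $y/\sigma\to\tau$, and the limit is $e^{-\tau^2/8}/(2\sqrt{2\pi})$.

**(E2)** If $|\psi_F|\lesssim(1+\sigma|\phi|/R)^{-4}$ with $R\ge1$, then $|m_F|\lesssim R^3BF(x)$.

This follows by bounding the two kernels by $y\phi^2$ and $\theta+|\phi|$ respectively.

By Lemma 9, and since $a=o(\sigma)$ in the central case, we have in both cases
$$e^{ia\xi/\sigma}\,\psi_{g_1}(\xi/\sigma)\to e^{-\xi^2/2}.\tag{16}$$

Call $|\phi|\le L^{-2/5}/W$ the *major arc*. For each fixed $\xi$, it eventually contains $\xi/\sigma$. Off this arc, the exponential factor in (13) for $g_1$ is at most $\exp(-\eta L^{1/5})$.

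### 6.2 The ratio $g_1/g_0$

The product formula can be written as
$$g_{k,j}=\prod_{r\ge1}(S_r/S_{r-1})^{N_{k,j}(r)},\qquad N_{k,j}(r)=\max\big(0,\min(r,k,j,k+j-r)\big).$$
Here $N_{k,j}(r)$ counts the cells on the $r$-th antidiagonal of the rectangle. Put
$$E_r=\sum_{h\le r}\big(N_{b,c}(h)-N_{a,d}(h)\big).$$

The summand vanishes for $h\le a$ and equals $h-a$ for $a\le h\le b$. It lies in $[0,\min(h-a,b)]$ for $a\le h\le b+c-a$, and it is nonpositive afterwards. Its total is $bc-ad=0$. Hence $E_r=0$ unless $a<r<2d$, and for $r>a$,
$$0\le E_r\le(r-a)\min(r-a,b),\qquad E_r=\binom{r-a+1}2\ \text{ if } r\le b.\tag{17}$$

Since $S_r^2-S_{r-1}S_{r+1}=q^r$, summation by parts gives $g_1/g_0=e^{\Delta}$, where
$$\Delta(q)=-\sum_{r>a}E_r\log\big(1-q^r/S_r(q)^2\big).$$
At $q=x$ all terms are nonnegative. The first term and (12) give
$$\Delta(x)\gtrsim x^aL^{-2}.\tag{18}$$

**Lemma 10.** *If $L<4a$, then $L_0\asymp L$ and $W\le W_0\le4W$. Moreover, uniformly on the major arc,*
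$$\Delta(q)=e^{ia\phi}\Delta(x)(1+o(1)).$$

*Proof.* Clearly $L/4\le L_0\le L$. If $L=b$, then $d<4c$. If $L=1/\theta$, then $W_0=W$. This proves the first assertions.

For $r\le2d$ we have
$$|S_r(q)-S_r(x)|\le|\phi|\min(r,1/\theta)\,S_r(x),$$
which is $o(S_r(x))$ on the major arc. Also $S_r(x)\gtrsim L$ for $r>a$. So the $r$-th term of $\Delta(q)$ is $e^{ir\phi}(1+o(1))$ times the $r$-th term of $\Delta(x)$, uniformly in $r$.

If $r-a\le WL^{1/5}$, then $e^{ir\phi}=e^{ia\phi}(1+o(1))$. It remains to show that the other terms contribute $o(\Delta(x))$.

If any such terms exist, then $d>4W$ for large $L$, and so $1/\theta=W_0\le4W$. For them, $s=r-a$ satisfies $s\theta>L^{1/5}/4$. Hence $S_r(x)\gtrsim1/\theta$ by (12), and $E_r\le Ls^2\theta$ by (17). Their total is
$$\lesssim x^aL\theta\sum_{s\theta>L^{1/5}/4}(s\theta)^2e^{-s\theta}\lesssim x^aL\exp(-L^{1/5}/8).$$
By (18) this is $o(\Delta(x))$. ∎

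### 6.3 The contradiction

We show that $m_D>0$ eventually, contrary to (15). Recall that $D=g_1(1-e^{-\Delta})$.

**Case 1: $a\theta\ge L^{1/10}$.** Then $L=1/\theta<a$. For $r>a$ and all $\phi$, we have $|S_r(q)|\ge1/4$ and $S_r(x)\le2L$. Hence
$$|\Delta(q)|\lesssim\sum_rE_rx^r\lesssim\min\big(L^2\Delta(x),\,L^3x^a\big).$$
In particular $\Delta(q)\to0$ uniformly, so
$$\psi_D=\psi_{g_1}\,\frac{\Delta(q)}{\Delta(x)}\,(1+o(1)).$$
On the major arc we use Lemma 10, (13) and (16). Off it, the factor $L^2$ is absorbed by $\exp(-\eta L^{1/5})$. Thus (E1) applies to $D$.

**Case 2: $a\theta<L^{1/10}$.** Then $a\le L^{11/10}$, so $a\phi\to0$ uniformly on the major arc. By (13), (16) and (E1),
$$m_{g_1}\gtrsim Bg_1(x).$$
There are four subcases. In the first three we show that $m_{g_0}=o(Bg_1(x))$.

*(a) $a$ is bounded.* Since $|\psi_{g_0}|\le1$, (E2) applies with $R=\sigma\lesssim W^{3/2}$. From $d\le c^2$ and (12),
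$$g_0(x)\le S_d(x)^a\le(2W^2)^a.$$
For every fixed $A$, eventually $g_1(x)\ge g_{A,c}(x)\ge(W/e)^A/A!$, by the identity term of (11). As $W\to\infty$, we get $R^3g_0(x)=o(g_1(x))$.

*(b) $a\to\infty$ and $L\ge4a$.* By (17),
$$\Delta(x)\ge\sum_{L/2\le r\le L}\frac{E_rx^r}{(r+1)^2}\gtrsim L .$$
Here $L_0=a\to\infty$, so Lemma 9 applies to $g_0$. As $W_0\ge W$, (E2) holds with $R=O(\sqrt L)$. Then $R^3e^{-\Delta(x)}\to0$.

*(c) $L<4a$ and $\Delta(x)\to\infty$.* By Lemmas 9 and 10, $\sigma_0\asymp\sigma$, and (E2) holds for $g_0$ with $R=O(1)$. Again $R^3e^{-\Delta(x)}\to0$.

*(d) $L<4a$ and $\Delta(x)$ is bounded.* On the major arc, Lemma 10 gives $\Delta(q)=\Delta(x)(1+o(1))$, and hence $\psi_D=\psi_{g_1}(1+o(1))$. Off the arc, (13) for $g_1$ and $g_0$ gives
$$|D(q)|\lesssim g_1(x)(1+\sigma|\phi|)^{-4}\exp(-\eta L^{1/5}).$$
On the other hand, (18) gives
$$D(x)\gtrsim g_1(x)L^{-2}\exp(-L^{1/10}).$$
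So (E1) applies to $D$.

Every case contradicts (15). This proves Theorem 3. ∎
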